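# Approximation Schemes for TSP under Every Norm of the Visit Times

Claude

*Autonomous unpublished manuscript*

## Abstract

The $L_p$-TSP asks for a route that minimizes the $p$-norm of the times at which the destinations are visited. Polynomial-time approximation schemes (PTASs) are known on trees and in the plane for each fixed $p$, with an exponent that grows rapidly with $p$.

We give a PTAS for every symmetric norm on trees, graphs of bounded treewidth, planar graphs, and Euclidean spaces of fixed dimension. The algorithm need not know the norm: it outputs a polynomial list of routes that contains a $(1+\varepsilon)$-optimal route for each of them. This also gives a PTAS for all-norm-TSP, which asks for the best simultaneous guarantee attainable on the given instance.

The main step removes the bound on the number of deadlines in segmented-TSP. In bounded treewidth and in Euclidean space, a server of speed $1+\varepsilon$ can meet any feasible family of quotas. At the same time it pays no more than the unit-speed optimum for arbitrary nondecreasing costs of delay. One consequence is a PTAS for the search ratio of Koutsoupias, Papadimitriou and Yannakakis.

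## 1 Introduction

A server leaves an origin at unit speed and must visit a set of destinations. Minimizing the largest visit time is the path variant of TSP, and minimizing their sum is the Traveling Repairman Problem (TRP). Farhadi, Toriello and Tetali [FTT21] introduced the $L_p$-TSP to interpolate between the two. They gave approximation schemes for fixed $p$ and asked which $p$ is hardest. We show that in the standard structured metrics no value of $p$, and no other symmetric norm, prevents a PTAS.

**Notation.** The input is a set $V$ of $n$ vertices, an origin $s\in V$, and a metric $d$. Distinct vertices may share a location. We serve and delete those at the origin, and scale so that all others are at distance at least $1$ from $s$. Let $\Delta=\max_v d(s,v)$, and let $B(x)$ be the closed ball of radius $x$ around $s$. For weights $g$, put $g(X)=\sum_{v\in X}g(v)$.

**Paths and routes.** A *path* $P$ is a sequence of vertices, possibly with repetitions, and $\ell(P)$ is its length. A *reordering* of $P$ has the same endpoints and the same vertex set. A *route* $\sigma$ starts at $s$ and visits all of $V$. Its vector of first visit times is $C^\sigma$. After shortcutting, a route has length at most $2n\Delta$. A norm is *symmetric* if it is invariant under permutations and sign changes.

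**Definition 1 (min-norm TSP, all-norm-TSP).** Min-norm TSP minimizes $\|C^\sigma\|$ for a given symmetric norm. All-norm-TSP minimizes
$$\alpha(\sigma)=\sup_{\|\cdot\|\text{ symmetric}}\ \frac{\|C^\sigma\|}{\min_{\sigma'}\|C^{\sigma'}\|}.$$

**Definition 2 (segmented-TSP with costs).** We are given any number of *quotas* $(n_i,t_i)$ and, for each $v\ne s$, a nondecreasing function $f_v$ that can be evaluated in polynomial time. A route is feasible if it visits at least $n_i$ vertices by time $t_i$, for all $i$. Its cost is $\sum_v f_v(C^\sigma_v)$. Running it *at speed* $1+\varepsilon$ divides all visit times by $1+\varepsilon$.

### 1.1 Main Results & Proof Ideas

All our algorithms are deterministic. Their exponents depend only on $\varepsilon$ and on the dimension or treewidth. In a graph, $V$ may be any set of terminals and edge lengths are arbitrary.

**Theorem 1.1 (every norm).** *Fix $\varepsilon>0$. In graphs of bounded treewidth, in planar graphs, and in $\mathbb R^D$ for fixed $D$, one can compute in polynomial time a list of routes with the following property. For every route $\sigma$, some listed route $\sigma'$ satisfies $\|C^{\sigma'}\|\le(1+\varepsilon)\|C^\sigma\|$ for all symmetric norms simultaneously.*

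**Corollary 1.2.** *In these metrics there is a PTAS for min-norm TSP with the norm given by a value oracle, for $L_p$-TSP with $p$ part of the input, and for all-norm-TSP.*

TRP is strongly NP-hard on trees [S02] and Max-SNP-hard in general metrics [KPY96]. So, unless $\mathrm P=\mathrm{NP}$, the scheme can be neither made fully polynomial nor extended to all metrics. Outside the planar case we prove more.

**Theorem 1.3 (any number of segments).** *Fix $\varepsilon>0$. In graphs of bounded treewidth and in $\mathbb R^D$ for fixed $D$, there is a polynomial-time algorithm for segmented-TSP with costs with the following guarantee. If some feasible route has cost $c$, it returns a route that, at speed $1+\varepsilon$, is feasible and has cost at most $c$.*

Nothing is lost in the quotas or in the cost. Some extra speed is necessary, since a single quota already encodes path-TSP.

**Why restarts do not suffice.** The schemes of [S21, FTT21] occasionally return to the origin and repeat everything done so far. This separates the time scales, but it delays the next visits by a constant factor. For a sum, a random choice of restart times makes the delay harmless on average. The price in [FTT21] is about $(3p)^p/\varepsilon^2$ segments, and that number enters the exponent. A general norm, or a family of quotas, can be tight at every scale, and then no restart is affordable.

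**Restarting one cell at a time.** We split the space into constantly many cells, each carrying a tiny part of the optimal route. Each cell receives its own date, and the dates are spread over many scales. After its date, the past of a cell is repeated in short detours, made only when the route is nearby anyway. This converts any solution that matches the optimum on a short summary into the optimum itself, without delaying any visit noticeably. Regions that the route does not approach again are accounted for by a count and a cost. A dynamic program can then keep one partial route per summary.

### 1.2 Literature Review

Arora and Karakostas [AK03] gave quasi-polynomial schemes for TRP. Sitters [S21] introduced segmented-TSP and obtained PTASs for TRP on trees, in the plane, and in planar graphs. His idea of repeating a prefix is the starting point of our reduction. Skachkov and Dorn [SD26] recently gave an efficient PTAS for weighted Euclidean TRP. To our knowledge, no PTAS for general symmetric norms or for all-norm-TSP was known, even on trees.

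In general metrics, TRP has a $3.59$-approximation [CGRT03], and Golovin et al. [GGKT08] find a route with $\alpha(\sigma)\le16$. The bound $8$ is stated in [FTT21], but Griesbach, Hommelsheim and Klimm [GHK26] point out a gap in its proof. We do not use it. Polynomial lists that serve all symmetric norms are called portfolios [GMS23]. Our enumeration in Section 4 follows that work and Chakrabarty and Swamy [CS19].

For Deadline TSP on trees, Farbstein and Levin [FL19] lose a factor $1+\varepsilon$ in both the deadlines and the reward. Ren and Salavatipour [RS24] give quasi-polynomial schemes in doubling metrics and bounded treewidth, which respect the deadlines exactly when distances are integral. The cost guarantee of Theorem 1.3 is a routing analogue of the $(1+\varepsilon)$-speed algorithm of Höhn, Mestre and Wiese [HMW18] for one machine.

### 1.3 Paper Organization

Section 2 proves the reduction under two hypotheses on the metric. Section 3 verifies them by adapting the methods of Arora and Klein. Section 4 treats norms, and Section 5 treats deadlines and search.

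## 2 Reducing Segmented-TSP to a Constant Number of Paths

A *territory* is a nested family of sets $S(t)\subseteq V$ that contain $s$ and can be computed in polynomial time. A *schedule* is a route that may also wait and that finishes by time $4n\Delta$. It is *confined* if any vertex it visits at time $t$ lies in $S(t)$. For $S(t)=B(t)$, every schedule is confined. Other territories are needed only for planar graphs.

The *increase* caused by reordering several paths is the sum of the positive parts of their changes in length.

**Definition 3.** A class of instances with territories is *tame* if it has the following two properties.

**(A) Cells.** For all constants $k,\delta>0$ there is a constant $q$ and a polynomial-time algorithm that, given $t$, lists partitions of $V$ into at most $q$ *cells*. Given any $k$ paths in $S(t)$ of length at most $t$ each, one can choose a listed partition, reorder the paths with increase at most $\delta t$, and delete at most $q$ edges so that:

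- every remaining subpath lies in one cell;
- the subpaths in any one cell have total length at most $\delta t$.

**(B) Few paths.** For all constants $q,\delta>0$ the following problem can be solved in polynomial time. We are given $t$, at most $q$ pairs of endpoints with budgets $\beta_i\le t$, and at most $q$ *tests* $(Z,i,m,g)$. A test looks at the set $H$ of vertices of $Z$ missed by the first $i$ paths. It requires $|H|\le m$ and charges $g(H)$, where $g\ge0$. Suppose that some paths in $S(t)$ with the given endpoints and budgets pass all tests with total charge $c$. Then we must find paths in $S(t)$ with these endpoints and lengths at most $\beta_i+\delta t$ that pass all tests with total charge at most $c$.

**Theorem 2.1.** *In a tame class, the guarantee of Theorem 1.3 holds against every feasible confined schedule.*

Fix such a schedule, $\mathrm{OPT}$. Assume that $1/\varepsilon$ is an integer and at least $30$. We obtain speed $(1+\varepsilon)(1+30\varepsilon)$, which suffices after rescaling $\varepsilon$.

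### 2.1 Slots and Phases

Let $\tau_j=(1+\varepsilon)^j/2$. *Slot* $j$ is the interval $(\tau_{j-1},\tau_j]$. Put $M=\varepsilon^{-2}$, and let $K$ be the least integer with $(1+\varepsilon)^{K-M}\ge\varepsilon^{-2}$. Let $J$ be the least multiple of $K$ with $\tau_J\ge4n\Delta$. It is polynomial in the input size. *Phase* $a$ consists of the slots $I_a=\{aK+1,\dots,aK+K\}$, for $0\le a<J/K$.

Let $O_j$ be the set visited by $\mathrm{OPT}$ by time $\tau_j$, and let $U_j=V\setminus O_j$. Let $P_j$ be the part of $\mathrm{OPT}$ from its last visit by time $\tau_{j-1}$ to its last visit by time $\tau_j$. Then
$$O_0=\{s\},\qquad O_j\subseteq B(\tau_j)\cap S(\tau_j),\qquad \sum_{i\le j}\ell(P_i)\le\tau_j.$$

Put $g_j(v)=f_v(\tau_j)-f_v(\tau_{j-1})$. For $j<J$, let $m_j$ be the minimum of $n$ and of all $n-n_i$ with $t_i\le\tau_j$. Let $m_J=0$. Thus $|U_j|\le m_j$.

A *partial solution* is a sequence $Q_1,\dots,Q_j$ of consecutive paths starting at $s$. Let $H_i$ be the set missed by its first $i$ paths. For all $i\le j$ we require
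$$|H_i|\le m_i,\qquad \ell(Q_1)+\dots+\ell(Q_i)\le(1+30\varepsilon)\tau_i .$$
Its *slot cost* is $\sum_{i\le j}g_i(H_i)$.

It suffices to find a partial solution with $J$ paths and slot cost at most $\sum_jg_j(U_j)$. Indeed, at speed $(1+\varepsilon)(1+30\varepsilon)$ the path $Q_j$ ends by time $\tau_{j-1}$, so the quotas are met. A vertex first visited by $Q_j$ contributes $f_v(\tau_{j-1})-f_v(\tau_0)$ to the slot cost, and it actually costs at most $f_v(\tau_{j-1})$. A vertex first visited by $\mathrm{OPT}$ in slot $j$ contributes the same amount, and it costs at least $f_v(\tau_{j-1})$.

### 2.2 The Hand-over

Within phase $a$ we write $\tau=\tau_{aK}$, $b=aK+M$ and $e=aK+K$. Note that $\tau_b\le\varepsilon^2\tau_e$. The next lemma constructs a growing region in which the entire past of $\mathrm{OPT}$ is revisited during the phase.

**Lemma 2.2.** *There is a constant $q$ such that the following holds in every phase. The paths $P_j$, $j\in I_a$, can be reordered with increase at most $\varepsilon^2\tau$ and cut, by deleting edges, into at most $q$ pieces. Each piece is marked inside or outside, and its first vertex is called a waypoint of its slot. There are sets $R_{aK+1}\subseteq\dots\subseteq R_e$ and closed paths in $O_e$, called detours, each starting at a waypoint. For all $j\in I_a$, counting only slots of this phase:*

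1. *The inside pieces of slot $j$ lie in $R_j$.*
2. *Every vertex of $O_j\cap R_j$ lies on an inside piece or a detour of a slot $\le j$.*
3. *The detours of slots $\le j$ have total length at most $16\varepsilon^2\sum_{i=aK+1}^j\tau_i$.*
4. *Pieces have length at most $\varepsilon^2\tau$. Every vertex of $R_j\cap B(\tau_b)$ is within $\varepsilon^2\tau$ of a waypoint of a slot $\le j$.*
5. *$V\setminus R_e\subseteq B(\tau_b)$ and $O_e\setminus R_e\subseteq O_b$.*

*The sequence $(R_j)$ belongs to a list that can be computed in polynomial time without knowing $\mathrm{OPT}$.*

*Proof.* **Pieces.** Call the concatenation of $P_1,\dots,P_{aK}$ the *history*; for $a=0$ it is the single vertex $s$. Apply (A) to the history and to $P_{aK+1},\dots,P_b$, with $t=\tau_b$ and $\delta t=\lambda:=\varepsilon^2\tau/M$. This gives cells and at most $q_1$ subpaths, where $q_1$ is a constant.

Put $\rho=\varepsilon^2\tau/q_1$. Cut these subpaths, and also $P_{b+1},\dots,P_e$, greedily into pieces of length at most $\rho$. A path of length $x$ gives at most $1+x/\rho$ pieces, so the total number is a constant $q$.

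**Dates.** For a cell $Y$ and $aK<i\le b$, let $x_i(Y)$ be the total length of the subpaths in $Y$ that come from the history or from slots before $i$. Then $x_i(Y)\le\lambda$ and $\sum_Yx_i(Y)\le2\tau_i$. The system
$$y\ge0,\qquad \sum_iy_{Y,i}=1\ \ \forall Y,\qquad \sum_Yx_i(Y)\,y_{Y,i}\le 2\tau_i/M\ \ \forall i$$
has the solution $y\equiv1/M$. A basic solution splits at most $M$ cells. Assigning these arbitrarily gives each cell a *date* $\kappa(Y)\in(aK,b]$ with
$$\sum_{\kappa(Y)=i}x_i(Y)\le 2\tau_i/M+M\lambda\le3\varepsilon^2\tau_i. \tag{1}$$
Each vertex inherits the date of its cell.

**Regions.** A piece of slot $j$ is inside if its vertices have dates at most $j$, and outside otherwise. In particular, all pieces of slots after $b$ are inside.

Put $v$ in $R_j$ if, for some $h$ with $\kappa(v)\le h\le j$, it is within $\rho$ of a waypoint of slot $h$. For $j>b$, also add $V\setminus B(\tau_b)$ to $R_j$. Items 1, 4 and 5 follow. The regions are determined by the partition, the dates and at most $q$ waypoints with their slots, so all candidates can be listed.

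**Detours.** Call the outside pieces and the pieces of the history *stale*. They lie in $O_b\subseteq B(\tau_b)$. Suppose a stale piece first meets the region in slot $h$. Then it has a vertex of date at most $h$ within $\rho$ of a waypoint of slot $h$. From that waypoint, make a detour through the whole piece. It has length at most $4\rho$.

Every vertex of $O_j$ lies on a stale piece or on an inside piece of a slot $\le j$, so item 2 holds. By (1), the cells of date $i$ contain at most $q_1+3\varepsilon^2\tau_i/\rho\le4\varepsilon^2\tau_i/\rho$ stale pieces. Their detours occur in slots $\ge i$, which gives item 3. ∎

Write $F_j=V\setminus R_j$. By item 5, the part $F_e$ that is never handed over is close to the origin on the scale of the next phase. We deal with it when $\mathrm{OPT}$ next comes near.

In phase $a\ge1$, take the first waypoint $w$ with $d(s,w)\le2\varepsilon^2\tau$, if there is one. The *recall* of the phase goes from $w$ to $s$, follows $\mathrm{OPT}$ through $O_{b-K}$, and returns to $w$. Since $\tau_{b-K}\le\varepsilon^2\tau$, its length is at most $6\varepsilon^2\tau$. Let $\nu_a$ be the first slot after phase $a$ that has a recall, or $J+1$ if there is none.

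### 2.3 The Dynamic Program

Let $\eta_a=\varepsilon^2\tau_{aK}/(2q+2)$. A *forecast* for phase $a$ consists of:

- a listed sequence $(R_j)$, integers $\mu_j\in[0,n]$ for $j\in I_a$, and an index $\nu\in(e,J+1]$;
- at most $q+1$ *legs*, each given by a slot in $I_a$, two endpoints, and a budget that is a multiple of $\eta_a$ and at most $\tau$.

Consider a partial solution with $aK$ paths. A *plan* for the forecast chooses, for each leg, a path in $S(2\tau_e)$ with those endpoints and with length at most the budget plus $\eta_a$. Let $G_j$ be the set of vertices of $F_j$ missed by both the partial solution and the planned paths of slots $\le j$. We require $|G_j|\le\mu_j$ for $j\in I_a$. The *value* of the partial solution together with the plan is
$$\text{slot cost}+\sum_{aK<j<\nu}g_j\big(G_{\min(j,e)}\big).$$
For $a=J/K$ the only forecast is empty, and the value is the slot cost.

A *state* consists of $a$, a vertex $z$, a multiple $\Lambda\le2\tau$ of $\varepsilon^2\tau$, and a forecast. There are polynomially many states. For each state we keep the least-valued pair found so far among those whose partial solution ends at $z$ and has length at most $\Lambda$.

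**Initialization.** For every forecast of phase $0$, call (B) with $t=2\tau_K$ and error $\eta_0$ to look for a plan.

**Transition.** Take a stored partial solution with $aK$ paths and discard its plan. Enumerate:

- the endpoints of $K$ further consecutive paths;
- their budgets, as multiples of $\varepsilon^2\tau/2$ up to $2\tau_{e+K}$;
- a forecast for phase $a+1$.

Call (B) for these $K$ paths followed by the legs in slot order, with $t=2\tau_{e+K}$ and error $\min(\eta_{a+1},\varepsilon^2\tau/2)$. The conditions $|H_j|\le m_j$ for $j\in I_a$ and $|G_j|\le\mu_j$ for $j\in I_{a+1}$ form at most $2K$ tests. Their total charge is the new value minus the old slot cost. If the output is a partial solution with a plan, offer it to every state that it fits.

All parameters passed to (B) are constants, so the algorithm runs in polynomial time. For lengths it uses the upper bounds guaranteed by (B), so irrational distances cause no difficulty.

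**The true states.** The *true state* of phase $a$ is defined as follows.

- Its vertex $z$ is the last vertex of $\mathrm{OPT}$ by time $\tau$.
- Its bound $\Lambda$ is $\sum_{j\le aK}(\ell(P_j)+26\varepsilon^2\tau_j)$, rounded down to a multiple of $\varepsilon^2\tau$.
- Its forecast uses the regions of Lemma 2.2, $\mu_j=|U_j\cap F_j|$ and $\nu=\nu_a$.
- Its legs are the outside pieces and the recall, with their lengths rounded up as budgets.

**Lemma 2.3.** *The true state of phase $a$ stores a pair of value at most*
$$c_a=\sum_{j\le aK}g_j(U_j)+\sum_{aK<j<\nu_a}g_j\big(U_{\min(j,e)}\cap F_{\min(j,e)}\big).$$
*For $a=J/K$ the second sum is omitted.*

*Proof.* Assume the claim for $a$. We exhibit a solution to one of the calls made from the stored partial solution.

**Step 1: completing phase $a$.** Follow the reordered paths $P_j$, $j\in I_a$, replacing each outside piece by its path in the stored plan. Insert the detours and the planned version of the recall at their waypoints. This is possible because the replacements preserve endpoints. Let $H_j$ be the set missed after slot $j$.

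By item 2, $H_j\cap R_j\subseteq U_j$. Also $H_j\cap F_j\subseteq G_j$ and $|G_j|\le|U_j\cap F_j|$. Hence $|H_j|\le|U_j|\le m_j$. With $F=F_e$ we have
$$H_e\setminus F\subseteq U_e,\qquad |H_e\cap F|\le|U_e\cap F|. \tag{2}$$
Add the inequalities $g_j(H_j\cap R_j)\le g_j(U_j\cap R_j)$, $j\in I_a$, to the bound $c_a$ on the stored value. This gives
$$\sum_{j\le e}\big[g_j(H_j)-g_j(U_j)\big]+\sum_{e<j<\nu_a}\big[g_j(H_e\cap F)-g_j(U_e\cap F)\big]\le0. \tag{3}$$

**Step 2: planning phase $a+1$.** Skip this step if $e=J$. Otherwise, as a plan for the true forecast of phase $a+1$, take its outside pieces and its recall themselves. Let $j\in I_{a+1}$.

By item 1, every vertex of $(O_j\setminus O_e)\cap F_j$ lies on an outside piece of a slot $\le j$. With (2), this gives $G_j\setminus F\subseteq U_j\cap F_j$. There are two cases.

- Suppose $j\ge\nu_a$. The recall has visited $O_b$, which contains $O_e\cap F$ by item 5. So $G_j\subseteq U_j\cap F_j$.
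- Suppose $j<\nu_a$. All waypoints of slots $e+1,\dots,j$ are farther than $2\varepsilon^2\tau_e$ from $s$, while $F\subseteq B(\varepsilon^2\tau_e)$. By item 4, $F$ meets neither $R_j$ nor $P_{e+1},\dots,P_j$. So $F\subseteq F_j$ and $U_j\cap F=U_e\cap F$. Moreover $G_j\cap F\subseteq H_e\cap F$.

Thus for all weights $g\ge0$,
$$g(G_j)-g(U_j\cap F_j)\le\begin{cases}g(H_e\cap F)-g(U_e\cap F)&\text{if } j<\nu_a,\\ 0&\text{if } j\ge\nu_a.\end{cases} \tag{4}$$
Taking $g\equiv1$ and using (2) shows that $|G_j|\le\mu_j$.

Now sum (4) over the terms of the value, using the sets of slot $e+K$ for all later terms. If $\nu_a\le e+K$, all terms from $\nu_a$ on fall under the second case. Otherwise $\nu_{a+1}=\nu_a$, and all terms fall under the first case. Either way, (3) shows that the value is at most $c_{a+1}$. When $e=J$, inequality (3) gives this directly.

**Step 3: lengths.** Give each of the $K$ paths from Step 1 its length, rounded up, as its budget. The call to (B) returns paths of no larger value. Through slot $j\in I_a$, their length exceeds $\sum_{i=aK+1}^j\ell(P_i)$ by at most the sum of:

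- $\varepsilon^2\tau$ for the reordering;
- $2(q+1)\eta_a=\varepsilon^2\tau$ for the errors in the stored plan;
- $6\varepsilon^2\tau$ for the recall;
- $16\varepsilon^2\sum_{i=aK+1}^j\tau_i$ for the detours;
- $\varepsilon^2\tau$ per slot for the new budgets and the error of (B).

This is at most $25\varepsilon^2\sum_{i=aK+1}^j\tau_i$. The total length through slot $j$ is therefore at most
$$\sum_{i\le j}\big(\ell(P_i)+26\varepsilon^2\tau_i\big)-\varepsilon^2\tau_j\le(1+30\varepsilon)\tau_j .$$
So the budgets are within the enumerated range, the output is a partial solution, and it fits the true state of phase $a+1$.

The base case is Step 2 with $e=0$, $H_0=U_0$ and $F=\emptyset$. ∎

The algorithm returns the cheapest stored solution with $J$ paths. Lemma 2.3 with $a=J/K$ proves Theorem 2.1. ∎

## 3 Trees, Euclidean Space and Planar Graphs

A *hierarchy* on a set $S$ is obtained by recursively splitting $S$ into two parts until singletons remain. A path is *$r$-light* if, for each set $X$ of the hierarchy, at most $r$ of its edges have exactly one end in $X$. Shortcutting preserves lightness.

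**Lemma 3.1.** *Fix a hierarchy on $S(t)$ and a constant $r$.*

*(i) Given $r$-light paths of total length at most $L$ and $\lambda>0$, put $c=1+2L/\lambda$. There is a partition of $S(t)$ into at most $c$ cells, all Boolean combinations of the same at most $c$ sets of the hierarchy. The edges inside any one cell have total length at most $\lambda$, and each path has at most $rc$ edges between cells.*

*(ii) Problem (B) can be solved in polynomial time when the output is compared only with $r$-light paths.*

*Proof.* (i) Let $w(Z)$ be the total length of the edges with both ends in $Z$. Start with $Z=S(t)$. While $w(Z)>\lambda$, take a minimal set $X$ of the hierarchy with $w(X\cap Z)>\lambda$. Make the intersections of its two children with $Z$ into cells, and remove $X$ from $Z$. The final $Z$ is the last cell.

Each round decreases $w(Z)$ by more than $\lambda$, so there are at most $L/\lambda$ rounds. Every edge between cells crosses one of the chosen children.

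(ii) After shortcutting, each path has at most $n$ edges. Round edge lengths up to multiples of $\delta t/n$. The *runs* of a path in $X$ are its maximal subpaths inside $X$, and there are at most $r+1$ of them.

For each $X$, record the endpoints of the runs of each path, their total rounded length, and the number of vertices of $X$ missed in each test. There are polynomially many such records. For each record, store the minimum charge on the vertices of $X$. The runs in $X$ are concatenations of runs in its children, which can be arranged in constantly many ways. Counts and charges add, so the table can be filled bottom-up.

At the root we require one run per path, with the given endpoints and rounded length at most $\beta_i+\delta t$. Vertices outside $S(t)$ contribute constants. ∎

Consequently, a class is tame if it has the following property, with $V\setminus S(t)$ taken as one extra cell.

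**(L)** For all $k,\delta$ there is a constant $r$ and a polynomial-time algorithm that, given $t$, lists hierarchies on $S(t)$. For any $k$ paths in $S(t)$ of length at most $t$ each, some listed hierarchy admits $r$-light reorderings with increase at most $\delta t$.

### 3.1 Bounded Treewidth

**Lemma 3.2.** *In a graph of constant treewidth $w$, one can compute a hierarchy on any terminal set such that every path has a $(2w+3)$-light reordering of no greater length.*

*Proof.* Compute a rooted binary tree decomposition of width $w$ [B96], with a private leaf for each terminal. The sets of terminals below its nodes form the hierarchy. For each such set $X$, some bag meets every graph path from $X$ to the other terminals.

Among the reorderings of no greater length, take one with the fewest crossings in total. If it crosses $X$ at least $2w+4$ times, then it leaves $X$ at least $w+2$ times. So two leaving edges $(u,v)$ and $(u',v')$, in this order, have shortest paths through the same vertex of the bag.

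Reverse the subpath from $v$ to $u'$. The new edges $(u,u')$ and $(v,v')$ are no longer in total, and $X$ is crossed twice less. By laminarity, any other set of the hierarchy has $u,u'$ on one side or $v,v'$ on one side. Its number of crossings therefore does not increase. This contradicts the choice of the reordering. ∎

### 3.2 Euclidean Space

The next proof is Arora's patching argument [A98]. We include it because we need it for paths, and we do not need portals.

**Lemma 3.3.** *For fixed $D$, point sets in $\mathbb R^D$ with $S(t)=B(t)$ satisfy (L).*

*Proof.* Shortcut the paths to at most $n$ edges each. Snap the points to a grid of spacing $\gamma t/n$, for a small constant $\gamma$. This changes the length of each path by $O(\gamma t)$. Rescale so that the snapped points are integral and lie in $[0,W)^D$, where $W=O(n/\gamma)$ is a power of two.

Consider the hyperplanes $x_i=z+\theta_i$ for $z\in\mathbb Z$. The numbers $\theta_i\in(0,1)$ are generic, so that no segment of a path meets two hyperplanes at one point. Choose $\xi\in\{0,\dots,W-1\}^D$ uniformly at random. The *level* of a hyperplane is the largest $h\le\log_2W$ with $z\equiv\xi_i\pmod{2^h}$. The hyperplanes of level at least $h$ define the *cubes* of side $2^h$.

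View a path as a graph drawn with straight edges. Initially all its crossings with hyperplanes are *live*. Fix a constant $r_0\ge4$. For each hyperplane, and for $h=0,1,\dots$ up to its level, patch every facet of side $2^h$ that has $x>r_0$ live crossings, as follows.

1. Cut the $x$ edges at the facet.
2. On each side, join the loose ends by a cycle of length $O(2^hx^{1-1/D})$. Such a cycle exists for any $x$ points in a cube of side $2^h$ [F55].
3. Restore one of the cut edges if $x$ is odd, and two if $x$ is even. Only these remain live.
4. On each side, match the other loose ends by duplicating edges of the cycle.

The graph stays connected and keeps its odd-degree vertices. So it has an Euler trail between the original endpoints.

Fix a cube of side $2^h$. Consider the original edge portions in it, together with the half-patches of side at most $2^h$ that lie in it. The only edges leaving this subgraph are those still live on its facets after step $h$. There are at most $2Dr_0$ of them. Hence the shortcut Euler trail crosses the point set of the cube at most $2Dr_0$ times.

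For the cost, fix a hyperplane perpendicular to axis $i$ and condition on the other coordinates of $\xi$. The sequence of potential patches is then fixed. A patch at step $h$ is performed with probability $2^{-h}$, so its expected cost is $O(xr_0^{-1/D})$. It ends at least $x/2$ live crossings. The initial number of crossings, over all hyperplanes, is the $\ell_1$-length of the path. So the expected increase is $O(r_0^{-1/D})$ times the length. For large $r_0$, some $\xi$ serves all $k$ paths, and we list all $W^D$ choices.

Finally, refine the cubes into a binary hierarchy. Unions of sibling cubes are crossed at most $2^D\cdot2Dr_0$ times. Points snapped to one location are split off in a fixed order and visited consecutively in that order, which gives $O(1)$ crossings. ∎

*Proof of Theorem 1.3.* Take $S(t)=B(t)$. By Lemmas 3.1–3.3 both classes are tame, so Theorem 2.1 applies. ∎

### 3.3 Planar Graphs

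We use two theorems of Klein, both algorithmic in polynomial time.

- For a planar graph, a terminal set and $\gamma>0$, there is a subgraph that preserves terminal distances within a factor $1+\gamma$. Its weight is $O(\gamma^{-4})$ times that of a minimum Steiner tree [K06].
- For a planar graph and an integer $h\ge1$, there is an edge set of at most $1/h$ of the total weight whose contraction leaves treewidth $O(h)$ [K08].

**Lemma 3.4.** *Fix a constant $C$. Planar instances in which each $S(t)$ has a spanning tree of length at most $Ct$ form a tame class.*

*Proof.* For any constant $\gamma\in(0,1)$, the two theorems give a subgraph $G'$ and an edge set $E'$ of weight at most $\gamma t$. The graph $G'/E'$ has constant treewidth, and its distances on $S(t)$ satisfy $d'\le(1+\gamma)d$.

Any multiset $T$ of terminal pairs can be *lifted* to a multiset of edges of $G'$ that connects each pair, has the same odd-degree vertices as $T$, and weighs at most $d'(T)+2\gamma t$. To lift $T$, take the edges of the shortest paths in $G'/E'$. Each component of $E'$ then contains an even number of vertices of the wrong parity. Add a spanning tree of the component, using each edge once or twice so as to correct them.

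For (B), solve the problem in $d'$ with budgets $(1+\gamma)\beta_i$, using Lemmas 3.1(ii) and 3.2. Lift each path and shortcut an Euler trail. The additional error is $O(\gamma t)$.

For (A), make the $k$ paths $r$-light in $d'$ by Lemma 3.2. Apply Lemma 3.1(i) in $d'$ with $L=2kt$ and $\lambda=\delta t/2$. The bound $c=1+8k/\delta$ on the number of cells does not depend on $\gamma$.

For each path, lift its edges inside each cell in a private copy of $G'$. Lift its at most $rc$ edges between cells in one further copy. For each end of such an edge, add a bridge of length zero between this further copy and the copy of that end's cell. The component containing the terminals of the path has an Euler trail between the original endpoints. Shortcut the trail, recording each terminal in the copy of its own cell.

At most $2rc$ edges of the resulting path use a bridge, and we delete these. The remaining subpaths lie in single cells, with total length at most $\delta t/2+2k\gamma t$ per cell. The increase is at most $k(2c+3)\gamma t$. A small enough $\gamma$ gives (A). ∎

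## 4 All-norm TSP

Let $N_\sigma(t)$ be the number of vertices that $\sigma$ has not visited by time $t$. The sum of the $k$ largest visit times is
$$\mathrm{Top}_k(\sigma)=\int_0^\infty\min\{k,N_\sigma(t)\}\,dt. \tag{5}$$
We use Ky Fan's dominance theorem [Bh97]: if $\mathrm{Top}_k(\sigma')\le\beta\,\mathrm{Top}_k(\sigma)$ for all $k$, then $\|C^{\sigma'}\|\le\beta\|C^\sigma\|$ for every symmetric norm. In this section $\varepsilon\le1/8$ is a power of $1/2$.

### 4.1 A Territory with Short Spanning Trees

The two lemmas here hold in every metric. They supply the territory required by Lemma 3.4.

**Lemma 4.1.** *Given $Z\subseteq V\setminus\{s\}$ and $h$, one can compute a tree that contains $s$, has length $O(h/\varepsilon)$, and has the following property. If $T(Z,h)$ is its vertex set and $O$ is the vertex set of any path from $s$ of length at most $h$, then*
$$|(O\cap Z)\setminus T(Z,h)|\le\varepsilon|Z\setminus O|.$$

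*Proof.* Perform $1+1/\varepsilon$ rounds. In each round, run Garg's $2$-approximation for rooted $k$-MST [G05], for every $k$, on $s$ and the uncovered part of $Z$. Add the largest returned tree of length at most $2h$. It covers at least as many new vertices of $Z$ as $O$ would.

After the first round, at most $|Z\setminus O|$ vertices of $Z$ remain uncovered. Each of the other $1/\varepsilon$ rounds covers at least $|(O\cap Z)\setminus T(Z,h)|$ of them. ∎

**Lemma 4.2.** *There is a territory in which $S(t)$ has a spanning tree of length $O(t/\varepsilon^2)$, with the following property. For every route $\sigma$, some confined schedule $\pi$ satisfies*
$$N_\pi((1+8\varepsilon)t)\le(1+\varepsilon)N_\sigma(t)\qquad\text{for all }t.$$

*Proof.* Put $Z_k=\{v\ne s:d(s,v)<2^k\}$, so that $Z_0=\emptyset$. Put $A_k=Z_k\setminus Z_{k-1}$ and $h_k=2^{k+1}/\varepsilon$. Let $S(t)$ consist of $s$ and the sets $T(Z_k,h_k)$ and $T(A_k,h_k)$, over all $k\ge1$ with $2^{k-1}\le t$. The bound on the spanning tree is a geometric sum.

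Shortcut $\sigma$, and measure all times below by its clock. For each $k\ge1$, take the first visit of $\sigma$ to $Z_k$ during $[2^k/\varepsilon,h_k)$, if there is one. There, insert *excursion* $k$: go to $s$, repeat $\sigma$ up to time $2^k$, and come back. Its length is at most $4\cdot2^k$. So the excursions started by time $t$ cause a total delay of at most $8\varepsilon t$.

Next, drop every visit made at a time $t$ to a vertex outside $S(t)$, and wait as needed to keep the timing. Visits within an excursion count as made at its starting time. The result $\pi$ is confined, since $S$ is nested.

Fix $t$, and let $O$ be the set visited by $\sigma$ by time $t$. Let $k$ be the last excursion started by time $t$, or $0$ if there is none. Partition $V\setminus\{s\}$ into $Z_k$ and the sets $A_i$ with $i>k$. Let $Z$ be a nonempty part and $i$ its index. We claim two things.

- The route $\sigma$ does not visit $Z$ during $[h_i,t]$. Such a visit would have triggered an excursion later than $k$.
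- Every vertex of $O\cap Z$ is visited, before the dropping step, at some time in $[2^{i-1},t]$. For $Z=A_i$ this follows from its distance to $s$. For $Z=Z_k$, the vertices visited before time $2^k$ are repeated by excursion $k$.

Hence $\pi$ loses only vertices of $(O\cap Z)\setminus T(Z,h_i)$. Apply Lemma 4.1 to the prefix of $\sigma$ up to time $\min(t,h_i)$. It shows that at most $\varepsilon|Z\setminus O|$ vertices of $Z$ are lost. Summing over the parts proves the inequality. In particular, $\pi$ visits every vertex by time $4n\Delta$. ∎

### 4.2 The Approximation Schemes

*Proof of Theorem 1.1.* In planar graphs use the territory of Lemma 4.2, and otherwise use $S(t)=B(t)$. Each class is tame.

Let $t_i=(1+\varepsilon)^i\varepsilon\Delta/n$, up to the first value that is at least $4n\Delta$. Enumerate all nonincreasing sequences $(W_i)$ whose entries are $0$ or powers of $1+\varepsilon$ in $[1,(1+\varepsilon)n]$. There are $O(\varepsilon^{-1}\log(n/\varepsilon))$ positions and values, and hence $(n/\varepsilon)^{O(1/\varepsilon)}$ sequences. For each sequence, apply Theorem 2.1 with zero costs and the quotas $(n-\lfloor W_i\rfloor,t_i)$. List all routes returned.

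Given $\sigma$, let $\pi$ be the schedule of Lemma 4.2, or $\sigma$ itself in the other two classes. By (5),
$$\mathrm{Top}_k(\pi)\le(1+\varepsilon)(1+8\varepsilon)\,\mathrm{Top}_k(\sigma).$$
One enumerated sequence has $N_\pi(t_i)\le W_i\le(1+\varepsilon)N_\pi(t_i)$ for all $i$. The route $\sigma'$ returned for it satisfies $N_{\sigma'}((1+\varepsilon)t_i)\le W_i$. Therefore
$$N_{\sigma'}(t)\le(1+\varepsilon)\,N_\pi\big(t/(1+\varepsilon)^2\big)\qquad\text{for }t\ge(1+\varepsilon)t_0.$$
By (5),
$$\mathrm{Top}_k(\sigma')\le(1+\varepsilon)kt_0+(1+\varepsilon)^3\,\mathrm{Top}_k(\pi).$$
Since $kt_0\le\varepsilon\Delta\le\varepsilon\,\mathrm{Top}_k(\sigma)$, we get $\mathrm{Top}_k(\sigma')\le(1+O(\varepsilon))\mathrm{Top}_k(\sigma)$ for all $k$. Apply Ky Fan's theorem and rescale $\varepsilon$. ∎

*Proof of Corollary 1.2.* For a given norm, return the best listed route.

For all-norm-TSP, let $\mathrm{OPT}_k=\min_\sigma\mathrm{Top}_k(\sigma)$. Each $\mathrm{Top}_k$ is a symmetric norm, so Ky Fan's theorem gives $\alpha(\sigma)=\max_k\mathrm{Top}_k(\sigma)/\mathrm{OPT}_k$. The list determines each $\mathrm{OPT}_k$ within a factor $1+\varepsilon$, and hence lets us evaluate $\alpha$ within that factor. It also contains a route whose $\alpha$ is within $1+\varepsilon$ of the minimum. So the best listed route under this evaluation is a $(1+\varepsilon)^2$-approximation. ∎

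## 5 Generalizations to Deadlines and Search

In Deadline TSP, vertex $v$ pays a reward $w_v\ge0$ if it is visited by time $D_v$. The *search ratio* is $\min_\sigma\max_{v\ne s}C_v^\sigma/d(s,v)$. It was introduced by Koutsoupias, Papadimitriou and Yannakakis [KPY96], who noted that it seems hard to compute even on trees.

**Corollary 5.1.** *In graphs of bounded treewidth and in $\mathbb R^D$ for fixed $D$:*

1. *A polynomial-time algorithm with speed $1+\varepsilon$ collects at least the optimal unit-speed reward of Deadline TSP. In particular, it meets all deadlines whenever they can all be met at unit speed.*
2. *The search ratio admits a PTAS.*

*Proof.* For the first part, apply Theorem 1.3 with no quotas, with $f_v(t)=w_v$ for $t>D_v$ and $f_v(t)=0$ otherwise.

For the second part, the search ratio lies in $[1,2n\Delta]$. Try every power $x$ of $1+\varepsilon$ up to $(1+\varepsilon)2n\Delta$, with unit rewards and deadlines $D_v=x\,d(s,v)$, and return the best route. The first $x$ that is at least the search ratio gives a $(1+\varepsilon)^2$-approximation. ∎

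## Discussion and Open Problems

In these structured metrics, the choice of symmetric norm does not affect the existence of a PTAS. One route cannot always be nearly optimal for all norms [FTT21]. However, a polynomial list can be, and so can one route if it is measured against the best simultaneous guarantee on its instance. Our results do not improve the approximation ratios in general metrics. Several questions remain.

- The exponents of our algorithms grow quickly with $1/\varepsilon$. Does segmented-TSP with arbitrarily many quotas admit an efficient PTAS?
- In planar graphs, Lemma 4.2 loses a factor $1+\varepsilon$ in the number of waiting vertices. Can Theorem 1.3 be proved there without this loss?
- To prove Theorem 1.1 for doubling metrics or minor-free graphs, it suffices to verify (A) and (B) for territories with short spanning trees.
- Does the hand-over extend to release times, or to a number of vehicles that is part of the input?
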